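\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\mathtt{[}}
\newcommand{\rb}{\mathtt{]}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title{Bracket Hiding Encodings and\\ Automatic Multiplication in Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  One way to compute in an infinite group is to encode its elements as words
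  and to let finite automata carry out the multiplications by generators.
  For groups whose elements are trees this meets an evident obstacle:
  a finite automaton cannot match brackets.

  Kruengthomya and Berdinsky asked whether Thompson's group~$F$ and the wreath
  product $\Z_2 \wr \mathbb{F}_2$ nevertheless have normal forms on which
  multiplication by each generator is an automatic function.
  We prove that both groups do.
  The reason is a general result on words: well-bracketed words have an
  encoding that preserves length and concatenation, leaves only the outermost
  brackets visible, and allows synchronous finite automata to add and to
  remove a pair of outer brackets.

  The same encoding yields such normal forms for Thompson's group~$T$ and for
  all finitely generated diagram groups. It also shows that the groups having
  such normal forms are closed under wreath products with finitely generated
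  virtually free groups. In particular, although $F$ is not an automatic
  group, its Cayley graph is a connected component of an automatic graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{normal form} for a finitely generated group $G$ is an injective
function $\nu : G \to \Gamma^*$, where $\Gamma$ is a finite alphabet.
The basic operation on normal forms is to pass from $\nu(g)$ to $\nu(gs)$ for a
generator~$s$. We say that $\nu$ has \emph{automatic multipliers} if, for every
$s$, this is done by an \emph{automatic function}, that is, a function whose
graph is recognized by a synchronous two-tape finite automaton.
By a theorem of Case, Jain, Seah and Stephan~\cite{CJSS}, these are the
functions computed in linear time by one-tape Turing machines whose input and
output start in the same cell.

Three classes of groups are defined in this way. If $\nu(g)$ is a word in the
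generators that evaluates to $g$, and the language $\nu(G)$ is regular, then we
obtain the \emph{automatic} groups~\cite{ECHLPT}. Retaining only the regularity
of $\nu(G)$ gives the \emph{Cayley automatic} groups of Kharlampovich,
Khoussainov and Miasnikov~\cite{KKM}. Berdinsky, Elder and
Kruengthomya~\cite{BEK} require automatic multipliers and nothing else, and call
the resulting groups \emph{Cayley position-faithful linear-time computable}.
They show that this alone accounts for two characteristic properties of
automatic groups: the length of $\nu(g)$ is linearly bounded in the word length
of~$g$, and a one-tape Turing machine computes normal forms in quadratic time.

A prominent test case is Thompson's group $F$, which has recently been shown not
to be automatic~\cite{FNA}. The positive results known for $F$ all use devices
stronger than finite automata. Taback and Younes~\cite{TY} use automata with
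three counters, Elder and Taback~\cite{ET} use one counter, and Kruengthomya and
Berdinsky~\cite{KB} use two-tape Turing machines running in linear time.
The situation is similar for the lamplighter group $\Z_2 \wr \mathbb{F}_2$ over
the free group of rank two, where pushdown automata~\cite{BK} and two-tape
machines~\cite{KB} are known to suffice. The following questions are posed
in~\cite{KB}:
\begin{quote}
  \textit{Does $F$ have a normal form with automatic multipliers?}

  \textit{Does $\Z_2 \wr \mathbb{F}_2$ have a normal form with automatic
  multipliers?}
\end{quote}

The two questions share a difficulty. The elements of both groups are described
by finite trees, and in order to multiply one has to find the end of a subtree.
It is easy to mark the outermost brackets of a word. But once they have been
removed, the brackets of the next level must be found, and so on. Writing the
nesting depth next to every bracket does not help, since an automatic function
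can lengthen a word only by a constant. Nor may we keep a log of earlier
operations, since a normal form depends on the group element alone.
We are thus led to a question in language theory:
\begin{quote}
  \textit{Can a finite automaton hide matching brackets, to any depth and
  without lengthening the word, in such a way that a finite automaton can
  uncover them again?}
\end{quote}
We show that it can (Theorem~\ref{thm:main}).

\begin{maintheorem*}
  There are a length-preserving injective encoding $E$ of well-bracketed words
  and automatic functions $\up$ and $\down$ such that
  \[
    E(uv) = E(u)E(v), \quad
    E(\lb w \rb) = \lb\, \up(E(w))\, \rb, \quad
    \down(\up(E(w))) = E(w),
  \]
  and $E$ replaces by new letters exactly those letters that are enclosed in
  brackets.
\end{maintheorem*}

This settles both questions of~\cite{KB}, and in greater generality:
\begin{quote}
  \textit{Thompson's groups $F$ and $T$, and all finitely generated diagram
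  groups, have normal forms with automatic multipliers. If a group $A$ has such
  a normal form, then so does $A \wr H$ for every finitely generated virtually
  free group $H$.}
\end{quote}
We make no regularity claim for the languages of these normal forms, and we do
not decide whether $F$ or $\Z_2 \wr \mathbb{F}_2$ is Cayley automatic.
Our results do show that a negative answer cannot be derived from the
multipliers alone.

\subsection*{Further Related Work}

We refer to~\cite{CFP} for Thompson's groups and to~\cite{GS} for diagram groups.
Finitely generated subgroups of $\mathrm{GL}(n,\mathbb{Q})$ have normal forms
with automatic multipliers~\cite{BEK}, and the Cayley automatic groups are
closed under wreath products with virtually infinite cyclic groups~\cite{BET}.

Our construction uses several known ideas. Repeatedly grouping a string into
blocks of a few sub-blocks, by breaking symmetry between neighbors, is the
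technique of locally consistent parsing~\cite{MSU,SV}. Blocks that carry a
counter and run a slow computation occur in the hierarchical cellular automata
of G\'acs~\cite{Gacs}. To erase redundant data reversibly we use Bennett's
method~\cite{Bennett} of running a computation forwards and then backwards.

\section{Preliminaries}\label{sec:prelims}

Alphabets are finite, and $\varepsilon$ is the empty word. The components of a
word over a product alphabet are called its \emph{tracks}.
A function $f : \Gamma^* \to \Delta^*$ is \emph{automatic} if the two-track
words formed by $w$ and $f(w)$, with the shorter one padded on the right, make
up a regular language. A position or set of positions in a word is
\emph{definable} if it is specified by a fixed formula of monadic second-order
logic. We use the following standard consequences of the equivalence of this
logic with finite automata~\cite{Buchi}.
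\begin{enumerate}[(P1)]
  \item Automatic functions are closed under composition and under case
    distinctions by regular conditions.
  \item A length-preserving function is automatic if and only if, for each
    output letter, the set of positions receiving it is definable in the input.
    We call such a function a \emph{relabelling}. Suppose that a word is cut
    into factors at definable positions. Then applying a relabelling to every
    factor that satisfies a regular condition is again a relabelling.
  \item Let $f$ be an automatic function that changes lengths by a bounded
    amount. Then applying $f$ to one factor with definable ends is automatic.
\end{enumerate}
An \emph{edit} is a function built, by composition and regular case distinction,
from relabellings and from insertions and deletions of a single letter at a
definable place. Edits are automatic.

A finitely generated group $G$ \emph{has automatic multipliers} if there are an
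injection $\nu : G \to \Gamma^*$ and automatic functions $f_s$, for $s \in G$,
with $f_s(\nu(g)) = \nu(gs)$ for all $g \in G$. By (P1) it suffices to give
$f_s$ for a set of generators and their inverses. The property passes to
finitely generated subgroups by restricting~$\nu$.

Let $\Sigma$ be an alphabet containing the brackets $\lb$ and $\rb$. Its other
letters are called \emph{ordinary}. The set $W$ of \emph{well-bracketed} words
is the least set that contains $\varepsilon$ and the ordinary letters and is
closed under concatenation and under $w \mapsto \lb w \rb$.
For $w = w_1 \cdots w_n \in W$, the \emph{depth} $h(p)$ of a position~$p$ is the
number of matching pairs of brackets that strictly enclose it. We put
$h(p) = 0$ for all other integers $p$. The first and last positions have
depth~$0$. The difference $h(p+1) - h(p)$ lies in $\{-1,0,1\}$, and for
$1 \le p < n$ it is determined by $w_p$ and $w_{p+1}$.

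\section{Main Results}\label{sec:main}

We begin with a sketch of the construction. The word is cut into
\emph{segments}, and every segment stores the depth of its first position in a
counter. Adding outer brackets increments all counters. Before a counter runs
out of room, its segment is merged with one or two of its neighbors. This is
possible because nearby positions have nearly the same depth, so that the
neighbors are ready to merge at nearly the same time.

After a merge, the counters of the second and third parts have to be erased.
They are redundant, but a finite automaton cannot recompute them, and so cannot
erase them reversibly in one step. We therefore let the merged segment run a
Turing machine that recomputes them, at the rate of one step for each new pair
of outer brackets. When the machine has finished, we erase the old counters and
run the machine backwards.

Lemmas~\ref{lem:spacing}--\ref{lem:stable} describe the segments, and
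Lemmas~\ref{lem:decode} and~\ref{lem:reverse} the machine. We then define the
encoding directly in terms of the word, and show in Lemma~\ref{lem:key} that it
can be updated in both directions.

We use an integer $D \ge 5$, to be fixed after Lemma~\ref{lem:decode}, and put
\[
  K = 5D, \qquad a_{-1} = 0, \qquad a_j = D K^j \quad (j \ge 0).
\]
All estimates below follow from $a_j \ge 5 \cdot 3^j$ and $a_j \ge 25\,a_{j-1}$.

\begin{definition}\label{def:select}
  Let $w \in W$. We define sets $\Z = B_0 \supseteq B_1 \supseteq \cdots$.
  The \emph{neighbors} of $p$ in $B_j$ are the next smaller and the next larger
  element of~$B_j$, as far as they exist. The \emph{candidates of level $j$} are
  the positions $p \in B_j$ with $h(p) \ge a_j$. Go through them in order of
  decreasing depth, and from left to right among those of equal depth.
  \emph{Select} a candidate if no neighbor of it in $B_j$ has so far been
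  selected at level~$j$, and \emph{reject} it otherwise.
  Let $B_{j+1}$ be the set of selected candidates.
\end{definition}

Two neighbors are never both selected, and every rejected candidate has a
selected neighbor.

\begin{lemma}\label{lem:spacing}
  Let $p \in B_j$ and $h(p) \ge 2a_{j-1}$. Then $p$ has two neighbors in $B_j$,
  each at a distance between $2^j$ and $3^j$. If $j \ge 1$, then one or two
  elements of $B_{j-1}$ lie strictly between $p$ and each of these neighbors.
\end{lemma}
\begin{proof}
  This is clear for $j = 0$. Let $p \in B_{j+1}$ and $h(p) \ge 2a_j$.
  All positions within distance $3^{j+1}$ of $p$ have depth at least $a_j$.
  By induction, $p$ is followed in $B_j$ by three elements $q_1 < q_2 < q_3$,
  with successive gaps between $2^j$ and $3^j$, and all three are candidates of
  level~$j$. Now $q_1$ is rejected, and hence $q_2$ or $q_3$ is selected.
  The argument to the left of $p$ is the same.
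\end{proof}

For $p$ as in Lemma~\ref{lem:spacing}, the interval from $p$ up to, but
excluding, its right neighbor in $B_j$ is a \emph{block of level $j$}.
The \emph{depth of the block} is $h(p)$. Single positions are blocks of
level~$0$. By Lemma~\ref{lem:spacing},
\begin{equation}\label{eq:deep}
  h(q) \ge a_j + 2 \cdot 3^j
  \quad \text{for every position $q$ in a block of level $j+1$.}
\end{equation}
Hence a block of level $j+1$ is the union of two or three blocks of level~$j$,
its \emph{children}. Since the sets $B_j$ are nested, any two blocks are nested
or disjoint. The maximal blocks inside $w$ are called \emph{segments}; they
partition the positions of~$w$. The \emph{status} of a segment of level $j$ is
\emph{selected} or \emph{rejected} if its first position is selected or rejected
at level~$j$, and \emph{open} if that position is not a candidate of level $j$.

\begin{lemma}\label{lem:ranges}
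  The depth $d$ of a segment of level $j$ satisfies
  \[
    \begin{array}{ll}
      2a_{j-1} \le d < a_j & \text{if the segment is open,}\\
      a_j \le d < 2a_j     & \text{if it is selected,}\\
      a_j \le d < 3a_j     & \text{if it is rejected.}
    \end{array}
  \]
  In particular, $d+1$ can be written on the segment in base $K$, with one digit
  per position.
\end{lemma}
\begin{proof}
  Only the last two upper bounds need an argument. Let $p$ be the first position
  of the segment. If $p$ is selected and $d \ge 2a_j$, then $p$ starts a block
  of level $j+1$, contradicting maximality. Suppose that $p$ is rejected and
  $d \ge 3a_j$. The two elements preceding $p$ in $B_j$ have depth at least
  $2a_j$, so they are candidates, and one of them is selected. That one starts
  a block of level $j+1$ containing~$p$, again a contradiction.
  Finally, $d + 1 < K^{j+1}$, and the segment has length at least
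  $2^j \ge j+1$.
\end{proof}

When comparing $w$ with $w' = \lb w \rb$, we let the letters of $w$ keep their
positions, and use primes for the objects associated with $w'$.
Thus $h' = h+1$ on the positions of $w$, and $h' = 0$ elsewhere.

\begin{lemma}\label{lem:stable}
  Let $u,v,w \in W$ and $w' = \lb w \rb$.
  \begin{enumerate}[(i)]
    \item The candidates, decisions and blocks of $uv$ are those of $u$ and of
      $v$, placed side by side.
    \item The candidates of level $j$ for $w$ are those candidates $p$ of
      level $j$ for $w'$ that satisfy $h(p) \ge a_j$. They receive the same
      decisions in $w$ and $w'$.
    \item Every block of $w$ is a block of $w'$, of the same level. The other
      blocks of $w'$, which we call \emph{new}, are those that have level $j+1$
      and depth exactly $2a_j$ in $w'$, for some $j \ge 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A candidate of level $j$ has its neighbors in $B_j$ within distance $3^j$.
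  All positions within that distance have depth at least $a_j - 3^j > a_{j-1}$.

  In (i), it follows that a candidate and its neighbors lie in the same factor,
  since the last position of $u$ has depth~$0$. So, by induction on $j$, the
  selections in the two factors do not interact.

  For (ii), assume inductively that $B_j$ and $B'_j$ agree on the positions with
  $h \ge a_{j-1}$. Then the candidates for $w$ are as stated. They have the same
  neighbors in $B_j$ and in $B'_j$, and they form an initial part of the order
  in which the candidates for $w'$ are treated. So they receive the same
  decisions, which gives the induction hypothesis for $j+1$.

  Thus $B_{j+1}$ and $B'_{j+1}$ agree wherever $h \ge a_j$. By
  Lemma~\ref{lem:spacing}, a position $p$ with $h(p) \ge 2a_j$ therefore starts
  the same block of level $j+1$ in $w$ and $w'$, or starts one in neither.
  This gives~(iii).
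\end{proof}

The nesting of the blocks can be stored in a constant amount of space per
position. The \emph{tag} of a position $q$ is \textsf{start} if $q$ is the first
position of a segment. Otherwise $q$ is the first position of the second or
third child of the smallest block containing both $q-1$ and $q$. Its tag is
\textsf{last} if this child is the last one, and \textsf{middle} if not.

Let $\beta$ be a segment of level $j+1$ with first position $p$. We associate
with it two words of length $|\beta|$.
\begin{itemize}
  \item The word $x(\beta)$ consists of the letters and tags of $\beta$, with the
    first $j+1$ positions marked.
  \item The word $y(\beta)$ marks the first positions of the children of
    $\beta$. On the child with first position $q$ it carries the number
    $2a_j + h(q) - h(p)$.
\end{itemize}
Numbers are always written in base $K$, least significant digit first, and
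padded with zeros. Those in $y(\beta)$ lie between $a_j$ and $3a_j$, so they fit.

\begin{lemma}\label{lem:decode}
  There is an integer $c$, independent of $D$, such that some deterministic
  multi-tape Turing machine computes $y(\beta)$ from $x(\beta)$ in at most
  $c\,|\beta|$ steps, for all segments $\beta$ of positive level.
\end{lemma}
\begin{proof}
  A block of level $i$ can be traversed recursively. If $i = 0$, advance by one
  position. Otherwise traverse a block of level $i-1$, note the tag of the next
  position, traverse a second block of level $i-1$, and traverse a third if the
  tag was \textsf{middle}. The machine keeps the current level in unary on one
  tape and the recursion stack on another. There are fewer than $2|\beta|$
  blocks inside $\beta$, so this finds the children of $\beta$ in time
  $O(|\beta|)$.

  During the traversal a unary counter keeps track of $h(q) - h(p)$, and it is
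  copied at the start of each of the at most three children. For each child the
  machine writes $2a_j$, that is, $j$ zeros followed by the digit $2D$. It then
  applies at most $|\beta|$ increments, or at most $|\beta|$ decrements.
  These cause $O(|\beta| + j) = O(|\beta|)$ carries in total.
  The alphabet of the machine depends on~$D$, but none of these bounds does.
\end{proof}

We now fix $D = \max(5,3c)$. Then $c\,|\beta| \le c \cdot 3^{j+1} \le a_j$ for
every segment $\beta$ of level $j+1$.

\begin{lemma}\label{lem:reverse}
  There are relabellings $\init$, $\nxt$, $\prv$ and $\out$ with the following
  property. Let $\beta$ be a segment of level $j+1$, and put
  $z_t(\beta) = \nxt^t(\init(x(\beta)))$. Then
  \[
    \prv(z_{t+1}(\beta)) = z_t(\beta) \quad (0 \le t < a_j),
    \qquad
    \out(z_{a_j}(\beta)) = y(\beta).
  \]
\end{lemma}
\begin{proof}
  Let $m = |\beta|$. Take the machine of Lemma~\ref{lem:decode}, with one-way
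  infinite tapes. It uses at most $(c+1)m$ cells of each tape. We cut them into
  $c+1$ pieces of length $m$ and store the pieces on separate tracks, with the
  head positions marked. Adjacency of tape cells is then definable.
  In the same way we store the list of the at most $cm$ transitions made so far.
  Further tracks hold the state and a \emph{waiting counter} with $m$ digits.

  The function $\init$ produces the initial configuration, with empty list and
  counter~$0$. If the machine has not halted, then $\nxt$ makes one transition
  and appends it to the list. Otherwise it increments the waiting counter, which
  does not overflow because $a_j < K^{j+1} \le K^m$. The function $\prv$
  decrements the waiting counter if it is positive. Otherwise it removes the
  last transition from the list and undoes it. Finally, $\out$ reads off the
  first $m$ cells of the output tape. All four functions are relabellings
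  by~(P2).
\end{proof}

Call a segment \emph{busy} if it is open and has depth $2a_j + t$ for some
$j \ge 0$ and $0 \le t < 2a_j$. By Lemma~\ref{lem:ranges} its level is then
$j+1$.

\begin{definition}\label{def:code}
  For $w \in W$, the word $C(w)$ has length $|w|$ and six tracks.
  \begin{enumerate}[1.]
    \item Track 1 holds $w$.
    \item Track 2 holds the tags.
    \item Track 3 holds on each segment the depth of that segment.
    \item Track 4 holds on the first position of each segment its status.
    \item On a busy segment $\beta$ of depth $2a_j + t$, track 5 holds $y(\beta)$
      if $t < a_j$.
    \item On such a segment, track 6 holds $z_t(\beta)$ if $t \le a_j$, and
      $z_{2a_j - t}(\beta)$ if $t \ge a_j$.
  \end{enumerate}
  All other entries are blank. We write $C^+(w)$ for the word obtained from
  $C(\lb w \rb)$ by deleting its first and last letters.
\end{definition}

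The next lemma is the heart of the construction.

\begin{lemma}\label{lem:key}
  There are two relabellings that, for every $w \in W$, map $C(w)$ to $C^+(w)$
  and $C^+(w)$ to $C(w)$, respectively.
\end{lemma}
\begin{proof}
  Let $w' = \lb w \rb$. We transform $C(w)$ into $C^+(w)$ in four steps, and show
  how to undo each of them. The segments are delimited by the tags
  \textsf{start}, so (P2) lets us work on all segments at once.
  We call the number currently on track~3 of a segment its \emph{value}.
  For $1 \le k \le 4$, the number $k a_j$ has a single nonzero digit, namely
  $kD$. Hence conditions such as ``the value is $2a_j$ for some $j$'' or
  ``the value lies in $(2a_j,3a_j]$ for some $j$'' are regular. When they hold,
  the leading digit is at position $j+1$ of the segment. In particular
  $x(\beta)$ is available whenever it is needed below.

  \medskip\noindent
  \emph{Step 1: counting.} Increment every value. By Lemma~\ref{lem:ranges} there
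  is no overflow. The value of each segment is now its depth in~$w'$.
  This step is undone by decrementing.

  \medskip\noindent
  \emph{Step 2: computing.} The busy segments of $w$ are the open segments
  $\beta$ whose value is $2a_j + t$ with $1 \le t \le 2a_j$. On these we proceed
  as follows.
  \begin{itemize}
    \item If $t \le a_j$, apply $\nxt$ to track 6. If $t = a_j$, also erase
      track~5.
    \item If $t > a_j$, apply $\prv$ to track 6. If $t = 2a_j$, then erase
      track~6.
  \end{itemize}
  The erased words are $y(\beta) = \out(z_{a_j}(\beta))$ and
  $z_0(\beta) = \init(x(\beta))$, respectively. Both are obtained by a relabelling
  from what remains. So the step is undone by restoring the erased word, if any,
  and then applying $\prv$ or $\nxt$, respectively.

  \medskip\noindent
  \emph{Step 3: selecting.} Call a segment \emph{due} if its value is $a_j$ for
  some $j \ge 0$. Go through the due segments from left to right. Reject a due
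  segment if an adjacent segment has status `selected' at that moment, and select
  it otherwise. This is a finite-state procedure with regular look-ahead, and
  hence a relabelling. By Lemma~\ref{lem:ranges}, a segment of value $a_j$ has
  level $j$ and was open. So the step is undone by making all due segments open.

  We check that these are the decisions that Definition~\ref{def:select} makes
  for~$w'$. The first position of a due segment of level $j$ is a candidate of
  level $j$ for $w'$ but not for $w$. Conversely, let $p$ be such a candidate.
  By Lemma~\ref{lem:stable}, $p \in B_j$ and $h(p) = a_j - 1$.
  The depths in $w$ of $p$ and of its two neighbors in $B_j$ lie between
  $2a_{j-1}$ and $a_j + 3^j$. So each of the three starts a block of level~$j$,
  and by~\eqref{eq:deep} none of them lies in a block of higher level.
  They therefore start three consecutive segments of level $j$, the middle one
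  being due, and the statuses of these segments refer to level~$j$.
  The neighbors of $p$ in $B'_j$ are the same. Finally, the candidates with
  $h'(p) = a_j$ are treated last, and from left to right, while all earlier
  decisions agree with those for $w$. This proves the claim.

  \medskip\noindent
  \emph{Step 4: merging.} We claim that the new blocks are exactly the intervals
  formed by a selected segment of value $2a_j$, for some $j$, together with the
  maximal run of rejected segments that follows it.

  Let $\beta$ be a new block of level $j+1$. Its children have depth at least
  $a_j$ in $w$, so they are blocks of $w$ by Lemma~\ref{lem:stable}. They are
  segments of $w$, since their parent $\beta$ is not a block of~$w$.
  The first is selected and has value $2a_j$, and the others are rejected.
  The position following $\beta$ was selected at level~$j$, and its depth in $w$
  lies between $a_j$ and $3a_j$. It therefore starts either a selected segment of
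  level~$j$ or an open segment of level $j+1$, and this segment is not due.
  So the run of rejected segments ends where $\beta$ ends.
  Conversely, a selected segment of value $2a_j$ is not due, and has level $j$ by
  Lemma~\ref{lem:ranges}. So it starts a new block. This proves the claim, and
  shows that the new blocks are definable.

  The children of a new block $\beta$ are not open, so tracks 5 and 6 are blank
  on them. Copy their values to track~5 and mark their first positions there.
  If $p$ is the first position of $\beta$, the child starting at $q$ has value
  $h'(q) = 2a_j + h(q) - h(p)$. So track~5 now holds $y(\beta)$.
  On all children but the first, fill track~3 with zeros, erase the status, and
  change the tag \textsf{start} to \textsf{middle} or \textsf{last}, as
  appropriate. Make $\beta$ open, and write $\init(x(\beta))$ on track~6.

  By~\eqref{eq:deep}, new blocks are segments of $w'$, and the other segments of
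  $w'$ are segments of~$w$. The latter have been brought up to date in
  Steps~1--3. So we have arrived at $C^+(w)$.

  To undo Step~4, note that by Lemmas~\ref{lem:ranges} and~\ref{lem:stable} the
  new blocks are exactly the open segments of $w'$ whose value is of the form
  $2a_j$. On each of them, restore the tags \textsf{start} and the values of the
  children from track~5. Then make the first child selected and the others
  rejected, and erase tracks 5 and~6.
\end{proof}

\begin{theorem}\label{thm:main}
  There are an alphabet $\Gamma \supseteq \Sigma$, a length-preserving function
  $E : W \to \Gamma^*$, and relabellings $\up, \down : \Gamma^* \to \Gamma^*$
  such that, for all $u,v,w \in W$:
  \begin{enumerate}[(i)]
    \item $w$ is the image of $E(w)$ under a fixed letter-to-letter map, so $E$
      is injective;
    \item a letter of $E(w)$ equals the corresponding letter of $w$ if that
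      letter has depth~$0$, and lies outside $\Sigma$ otherwise;
    \item $E(uv) = E(u)E(v)$;
    \item $E(\lb w \rb) = \lb\, \up(E(w))\, \rb$ and $\down(\up(E(w))) = E(w)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\Gamma$ be the disjoint union of $\Sigma$ and the alphabet of
  Definition~\ref{def:code}. Obtain $E(w)$ from $C(w)$ by putting back the letter
  of $w$ at every position of depth~$0$. These positions are exactly the segments
  of length~$1$ and value~$0$, and such segments are open and not busy.
  So $E(w)$ and $C(w)$ are obtained from each other by relabellings.
  Now (i) and (ii) hold by definition, (iii) follows from
  Lemma~\ref{lem:stable}(i), and (iv) from Lemma~\ref{lem:key}.
\end{proof}

We call the letters of depth $0$ \emph{visible}. The applications use the theorem
in the following form.

\begin{corollary}\label{cor:edit}
  Each of the following operations on $w \in W$ is realized by an edit on $E(w)$,
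  provided that the places concerned are definable in $E(w)$:
  \begin{enumerate}[(a)]
    \item inserting or deleting a visible ordinary letter;
    \item replacing $u_1 v u_2$ by $u_1 \lb v \rb u_2$, where $u_1,v,u_2 \in W$;
    \item removing a matching pair of visible brackets.
  \end{enumerate}
  The bracket matching a visible $\lb$ is the next visible $\rb$, and is therefore
  definable.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:main}. For (b) and (c), apply $\up$ or $\down$ to the
  enclosed factor, and insert or delete the two brackets.
\end{proof}

One might hope to arrange, in addition, that $E(W)$ is regular. This is
impossible, as one sees by applying the next proposition to the map
$(E(u),E(v)) \mapsto E(\lb u \rb v)$.

\begin{proposition}\label{prop:limit}
  Let $R$ be an infinite regular language and $k \ge 0$. There is no injection
  $f : R \times R \to R$ with $|f(u,v)| \le |u| + |v| + k$ for all $u,v \in R$.
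\end{proposition}
\begin{proof}
  The series $r(z) = \sum_{u \in R} z^{|u|}$ is rational, has nonnegative
  coefficients, and has radius of convergence $\rho \in (0,1]$. Hence
  $r(z) \to \infty$ as $z$ increases to $\rho$. But an injection as stated gives
  $r(z)^2 \le z^{-k} r(z)$ for $0 < z < \rho$.
\end{proof}

\section{Consequences for Thompson's Groups\\ and Diagram Groups}\label{sec:thompson}

We recall the groups $F \le T$ from~\cite{CFP}. An element of $T$ is a map on
infinite binary sequences of the form $u_i \xi \mapsto v_i \xi$, for
$1 \le i \le k$. Here $u_1,\ldots,u_k$ are the addresses of the leaves of a finite
full binary tree, from left to right, and $v_1,\ldots,v_k$ is a cyclic shift of
such a list for a second tree. The element lies in $F$ if the shift is trivial.
The group $F$ is generated by
\[
  x_0 : (0,10,11) \mapsto (00,01,1), \qquad
  x_1 : (0,10,110,111) \mapsto (0,100,101,11).
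\]
The group $T$ is generated by $F$ and $\gamma : (0,10,11) \mapsto (11,0,10)$, and
hence also by $F$ and $\pi = x_0 \circ \gamma : (0,1) \mapsto (1,0)$.

We describe the elements of $T$ by single terms. We use the familiar action of
Thompson's groups on a set with a bijective product~\cite{Higman}, and label the
leaves in the manner of the leaf exponents of~\cite{CFP}.

A \emph{term} is one of the \emph{leaves} $\star$ and
$\ell_b = {\bullet}^b {\circ}$ (for $b \ge 0$), or a word $\lb m\, m' \rb$ where
$m$ and $m'$ are terms. Let $M$ be the set of terms that have no subterm of the
form $\lb \ell_{b+1}\, \ell_0 \rb$ or $\lb {\star}\, \ell_0 \rb$.
For $m,m' \in M$ put $m \cdot m' = \lb m\, m' \rb$, except that
\[
  \ell_{b+1} \cdot \ell_0 = \ell_b, \qquad {\star} \cdot \ell_0 = {\star}.
\]
This product is a bijection $M \times M \to M$. So every $m \in M$ factors
uniquely as $m|_0 \cdot m|_1$, and by iteration $m$ has a component $m|_u$ for
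every binary word~$u$. The components at the leaves of a finite full binary tree
determine $m$, and can be prescribed arbitrarily. For $g \in T$ as above, define
$g m$ by $(gm)|_{v_i} = m|_{u_i}$. The result does not change when the two trees
are subdivided at corresponding leaves. So this defines a left action of $T$
on~$M$.

\begin{lemma}\label{lem:free}
  The stabilizer of $\star$ in $T$ is trivial, and every term in the orbit of
  $\star$ contains the letter $\star$ exactly once.
\end{lemma}
\begin{proof}
  We have ${\star}|_u = {\star}$ if $u \in 0^*$, and ${\star}|_u = \ell_b$ if $u$
  ends in $10^b$. The term $g{\star}$ is a product of the leaves ${\star}|_{u_i}$,
  exactly one of which is $\star$. The product preserves the number of letters
  $\star$, which proves the second claim.

  Suppose that $g{\star} = {\star}$, and choose trees for $g$ with $k$ minimal.
  If $k > 1$, then $u_i = u0$ and $u_{i+1} = u1$ for some $i$ and $u$.
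  A component of $\star$ equals $\ell_0$ exactly if its address ends in $1$.
  Hence $v_i = v0$ for some $v$, and $v_{i+1}$ ends in~$1$.
  The leaf $v0$ is not the last one in its tree, so $v_{i+1}$ is the next leaf,
  which has the form $v10^b$. Thus $v_{i+1} = v1$, and the two pairs of leaves can
  be removed, contradicting minimality. So $k = 1$ and $g = 1$.
\end{proof}

\begin{theorem}\label{thm:thompson}
  Thompson's groups $F$ and $T$ have automatic multipliers.
\end{theorem}
\begin{proof}
  Let $\#$ and $\$$ be further ordinary letters. We encode a list of terms
  $m_1,\ldots,m_k \in M$ as $E(m_1 \# \cdots \# m_k \$)$. For fixed $i$, the
  following two operations are edits by Corollary~\ref{cor:edit}.
  \begin{itemize}
    \item \emph{Splitting} $m_i$ into $m_i|_0$ and $m_i|_1$. If $m_i$ is a leaf,
      it is visible, and at most three letters have to be inserted. Otherwise
      remove its outer brackets, and insert $\#$ after the first visible $\rb$,
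      $\circ$ or $\star$ in the uncovered factor.
    \item \emph{Joining} $m_i$ and $m_{i+1}$ into $m_i \cdot m_{i+1}$. Whether this
      is one of the exceptional products is a regular condition, and then at most
      three visible letters have to be deleted. Otherwise delete the separator and
      enclose the two terms in brackets.
  \end{itemize}
  Put $\omega(m) = E(m|_0 \,\#\, m|_1 \,\$)$. The generator $x_0$ maps
  $m_1 \cdot (m_2 \cdot m_3)$ to $(m_1 \cdot m_2) \cdot m_3$, and $x_1$ does the
  same to the component $m|_1$. So each of $x_0^{\pm1}$ and $x_1^{\pm1}$ is
  realized on $\omega(m)$ by at most two splits and two joins. By
  Lemma~\ref{lem:free}, $\nu(g) = \omega(g^{-1}{\star})$ is injective. Since
  $(gs)^{-1}{\star} = s^{-1}(g^{-1}{\star})$, it is a normal form for $F$ with
  automatic multipliers.

  The generator $\pi$ exchanges $m|_0$ and $m|_1$, so for $T$ we read $\omega(m)$
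  cyclically. For $m$ in the orbit of $\star$, let $\omega^{\circ}(m)$ be the cyclic
  shift of $\omega(m)$ that begins at the position encoding the letter $\star$.
  The original order of the positions is definable from the visible end marker
  $\$$. In particular $\omega^{\circ}$ is injective. Splitting and joining delete
  neither $\star$ nor $\$$. So each relabelling, insertion and deletion that they
  perform is an operation of the same kind on the shifted word, where a letter
  inserted directly in front of $\star$ goes to the end. Finally,
  $\omega^{\circ}(\pi m)$ arises from $\omega^{\circ}(m)$ by exchanging the two letters
  $\#$ and~$\$$. Hence $g \mapsto \omega^{\circ}(g^{-1}{\star})$ is a normal form for
  $T$ with automatic multipliers.
\end{proof}

An edge-labelled graph is \emph{automatic} if its vertices form a regular language
and each edge relation is recognized by a synchronous two-tape automaton.

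\begin{corollary}\label{cor:component}
  The labelled Cayley graphs of $F$ and $T$ are connected components of automatic
  graphs of bounded degree.
\end{corollary}
\begin{proof}
  Take all words as vertices. For each generator $s$, draw an edge labelled $s$
  from $u$ to $v$ if $f_s(u) = v$ and $f_{s^{-1}}(v) = u$. If one end of an edge is
  a normal form, then so is the other. So the component of $\nu(1)$ is the Cayley
  graph.
\end{proof}

The group $F$ is also the diagram group of the semigroup presentation
$\langle x \mid x^2 = x \rangle$, and the result extends to all diagram groups.
We use the following facts from~\cite{GS}. Fix a semigroup presentation and a
nonempty word $w_0$. A \emph{type} is an ordered pair $r = (u,v)$ formed by the two
sides of a relation, and $r^{-1} = (v,u)$. A \emph{diagram} is a plane graph built
from a path labelled $w_0$ by repeatedly attaching cells. A cell of type $(u,v)$ is
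attached under a subpath, labelled $u$, of the current bottom path, and its lower
boundary is a new path labelled~$v$. A \emph{dipole} is a pair of cells of inverse
types such that the lower boundary of one is the upper boundary of the other.
Cancelling dipoles leads to a unique \emph{reduced} diagram. The reduced diagrams
with bottom label $w_0$ form the \emph{diagram group}, where two diagrams are
multiplied by stacking and reducing.

\begin{theorem}\label{thm:diagram}
  Every finitely generated subgroup of a diagram group has automatic multipliers.
\end{theorem}
\begin{proof}
  The generators involve only finitely many letters and relations, so we may assume
  that the presentation is finite. Assign a well-bracketed word $t(e)$ to every edge
  $e$ of a reduced diagram $\Delta$. An edge of the top path receives its label.
  For a cell of type $r$ with upper edges $e_1,\ldots,e_k$ and lower edges
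  $e'_1,\ldots,e'_l$, put
  \[
    t(e'_1) = \lb\, r\, t(e_1) \cdots t(e_k)\, \rb, \qquad
    t(e'_i) = r_i \quad (2 \le i \le l),
  \]
  where $r$ and the $r_i$ are new ordinary letters. Let $t(\Delta)$ be the
  concatenation of these words along the bottom path. Each of them is a single
  letter or is enclosed in one pair of brackets. So, for fixed $i$, the $i$-th of
  them is definable in $E(t(\Delta))$.

  Consecutive bottom edges form the lower boundary of a cell of type $r$ if and
  only if their words are of the form $\lb r \cdots \rb, r_2, \ldots, r_l$.
  Indeed, suppose that they have this form. The vertex between two of them is an
  inner vertex of the lower boundary of both cells concerned. Such a vertex is
  created when its cell is attached, so the two cells coincide.
  We call a cell \emph{exposed} if its lower boundary lies on the bottom path.

  If $\Delta$ has a cell, then the one attached last is exposed. We have just seen
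  that exposed cells can be recognized in $t(\Delta)$, and the effect on
  $t(\Delta)$ of removing one depends only on $t(\Delta)$ and the place of the cell.
  By induction on the number of cells, $t$ is injective.
  Put $\nu(\Delta) = E(t(\Delta))$.

  Multiplication by a generator amounts to a fixed sequence of operations of the
  following kind: attach a cell of type $r$, starting at the $i$-th bottom edge, and
  reduce. If there is an exposed cell of type $r^{-1}$ at this place, the effect is
  to remove that cell. Otherwise no dipole arises. The two cases are distinguished
  by removing at most one pair of brackets, inspecting visible letters, and
  restoring the brackets. In either case one pair of brackets and boundedly many
  visible letters are then removed or added. This is an edit by
  Corollary~\ref{cor:edit}.
\end{proof}

\section{Consequences for Wreath Products}\label{sec:wreath}

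The elements of the restricted wreath product $A \wr H$ are the pairs
$(\varphi,v)$, where $\varphi : H \to A$ has finite support and $v \in H$.
Right multiplication by $s \in H$ replaces $v$ by $vs$, and right multiplication
by $a \in A$ replaces $\varphi(v)$ by $\varphi(v)a$. For free $H$, descriptions of
these elements by bracketed words go back to Berdinsky and Khoussainov~\cite{BK}.
We keep the path to $v$ open, as in Huet's zipper~\cite{Huet}, and hide everything
else.

\begin{theorem}\label{thm:wreath}
  If $A$ has automatic multipliers and $H$ is a finitely generated free group, then
  $A \wr H$ has automatic multipliers. In particular, this holds for
  $\Z_2 \wr \mathbb{F}_2$.
\end{theorem}
\begin{proof}
  Let $\nu_A : A \to \Lambda^*$ have automatic multipliers $f_a$. After exchanging
  two words we may assume that $\nu_A(1) = \varepsilon$. By the pumping lemma, $f_a$
  and $f_{a^{-1}}$ lengthen words by a bounded amount. So $f_a$ changes the lengths
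  of normal forms by a bounded amount. Redefining $f_a$ as the identity on the
  regular set of words where this bound fails, we may assume that it holds
  everywhere.

  Let $S$ consist of a basis of $H$ and its inverses, in a fixed order, and identify
  $H$ with the set of reduced words over $S$. The ordinary letters are those of the
  disjoint union of $\Lambda$, $S$ and $\{{\langle}, {\rangle}, {\star}\}$.
  Given $(\varphi,v)$, let $\tau$ be the finite tree of all prefixes of $v$ and of
  the elements of the support of $\varphi$. If $u \in \tau$ has the children
  $us_1,\ldots,us_k$ in $\tau$, with $s_1 < \cdots < s_k$, put
  \[
    t(u) = \nu_A(\varphi(u))\; s_1 \lb\, t(us_1)\, \rb \cdots
           s_k \lb\, t(us_k)\, \rb,
  \]
  except that $t(us_i)$ is enclosed in $\langle$ and $\rangle$ instead of brackets
  when $us_i$ is a prefix of~$v$. In the word $\langle\, t(\varepsilon)\, \rangle$,
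  insert $\star$ in front of the factor $t(v)$, and let $\nu(\varphi,v)$ be the image
  of the result under~$E$. Then $\nu$ is injective.

  All letters $\langle$, $\rangle$ and $\star$ are visible. The factor $t(v)$ extends
  from $\star$ to the next $\rangle$, and it is not enclosed in brackets.
  If $v \ne \varepsilon$, then the last letter of $v$ stands directly in front of
  ${\langle}{\star}$. So the three cases below are distinguished by regular
  conditions.
  \begin{itemize}
    \item \emph{Multiplication by $a \in A$.} Apply $f_a$ to the maximal factor over
      $\Lambda$ that follows~$\star$. This is automatic by (P3).
    \item \emph{Multiplication by $s \in S$, where $vs$ is a child of $v$.}
      If $t(v)$ has a visible letter $s$, remove the pair of brackets following it,
      and put ${\langle}{\star}$ and $\rangle$ in their places. Otherwise insert
      $s\,{\langle}{\star}{\rangle}$ in front of the first visible letter of $t(v)$
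      that lies in $S$ and is greater than $s$, or at the end of $t(v)$ if there is
      none. Then delete the old~$\star$.
    \item \emph{Multiplication by $s \in S$, where $vs$ is the parent of $v$.}
      Insert a new $\star$ after the second $\langle$ to the left of the old one.
      If $t(v)$ is empty, delete $s^{-1}{\langle}{\star}{\rangle}$. Otherwise replace
      ${\langle}{\star}\, t(v)\, {\rangle}$ by $\lb\, t(v)\, \rb$.
  \end{itemize}
  The last two operations are edits by Corollary~\ref{cor:edit}.
\end{proof}

\begin{corollary}\label{cor:virtually}
  If $A$ has automatic multipliers and $H$ is finitely generated and virtually free,
  then $A \wr H$ has automatic multipliers.
\end{corollary}
\begin{proof}
  Let $H_0$ be a free subgroup of finite index $k$ in $H$. Then $A \wr H$ has a
  subgroup of index $k$ isomorphic to $A^k \wr H_0$. By~\cite{BEK}, having automatic
  multipliers is preserved by finite direct products, and passes from a subgroup of
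  finite index to the whole group. Now apply Theorem~\ref{thm:wreath}.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:questions}

By Theorem~\ref{thm:main}, a constant amount of extra information per letter,
depending on the word alone, lets synchronous finite automata build and take apart
bracketed words of any depth. We have drawn three conclusions for groups.
\begin{enumerate}[(A)]
  \item Thompson's groups $F$ and $T$ have automatic multipliers
    (Theorem~\ref{thm:thompson}), and their Cayley graphs are components of
    automatic graphs (Corollary~\ref{cor:component}).
  \item All finitely generated subgroups of diagram groups have automatic
    multipliers (Theorem~\ref{thm:diagram}).
  \item The groups with automatic multipliers are closed under wreath products with
    finitely generated virtually free groups (Corollary~\ref{cor:virtually}).
\end{enumerate}
Items (A) and (C) answer the two questions of Kruengthomya and Berdinsky quoted in
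Section~\ref{sec:intro}. Two problems are left open.
\begin{itemize}
  \item Is $F$, or $\Z_2 \wr \mathbb{F}_2$, Cayley automatic? By
    Proposition~\ref{prop:limit}, a construction cannot rest on a regular language
    of subtree codes in which any two codes can be joined at a bounded cost in length.
  \item Does Thompson's group $V$ have automatic multipliers? It acts on $M$ as well,
    but both Lemma~\ref{lem:free} and our treatment of $\pi$ depend on the cyclic
    order of the leaves being preserved.
\end{itemize}

\end{document}
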